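# The $L^2$ Riemann–Roch inequality for covering manifolds via Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Todor, Chiose and Marinescu gave a lower bound for the von Neumann dimension of the space of $L^2$ holomorphic $n$-forms with values in high powers of a line bundle, on Galois coverings of a complete hermitian manifold. We give a short proof of their theorem under the original hypotheses. The Cauchy–Pompeiu formula in one variable yields an approximate Parseval identity for forms of low energy, and the theorem follows by taking its trace.

**Contents**

§1 Estimates for forms of low energy

§2 Line bundles which are positive at infinity

§3 Concluding remarks

---

Let $E$ be a hermitian holomorphic line bundle over a complete hermitian manifold $M$ of dimension $n$ with bounded torsion, and suppose that $E$ is uniformly positive outside a compact set. The main theorem of Todor, Chiose and Marinescu [TCM, Theorem 2.1] concerns the $L^2$ holomorphic $n$-forms with values in $E^k$ on a Galois covering of $M$. It bounds their von Neumann dimension from below by $k^n$ times Demailly's curvature integral, up to $o(k^n)$. This note deals with the following question.

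**Problem.** Prove this bound directly, without first establishing a Weyl formula or pointwise asymptotics for a heat kernel or a Bergman kernel.

We first recall the available methods. After Siu's solution of the Grauert–Riemenschneider conjecture [Si], Demailly [De1] derived his holomorphic Morse inequalities from a semi-classical Weyl formula. The proof in [TCM] takes that formula as given. It transfers the formula to the covering of a relatively compact domain by Shubin's localization [Sh], and then compares the Dirichlet spectrum with the spectrum on the whole covering. The Weyl formula can be replaced by heat kernel asymptotics (Bismut [Bi], Ma and Marinescu [MM], recently [LMMW]) or by microlocal analysis (Hsiao and Marinescu [HM]).

The most elementary earlier method, and the closest to ours, is that of Berman [Be], which was inspired by Berndtsson [Bn]. It has been applied to the weak inequalities on coverings of compact manifolds [LiSW], and to the strong ones on non-compact manifolds without a group [LiuSW]. It estimates forms of low energy pointwise. This requires elliptic estimates for powers of a rescaled laplacian, the theorems of Sobolev and Rellich to extract a limit, an analysis of the harmonic forms of the limit model, and a locally uniform bound to justify integration.

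The present proof needs none of these steps, because it makes no pointwise estimate of such forms. By the Cauchy–Pompeiu formula, each coefficient of a form of low energy is close *in $L^2$* to an explicit weighted mean of itself over balls of radius $R/\sqrt k$. The dimension is then read off from the $L^2$ norm of the weight, which is a Gaussian integral. Degenerate points of the curvature need no separate treatment, and the group enters only through Parseval's identity.

Several ingredients are borrowed.

- Comparing the low energy spaces in degrees $0$ and $1$ is the idea of Witten [Wi] and Demailly, used also in [TCM].
- Counting dimensions by the trace of a sampling inequality is in the spirit of Landau [La] (see [LO] for line bundles) and of the method of coherent states (see [Fr]).
- Conjugating a variable and taking means over large sets is how Berman treats the flat model [Be, §4].
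- Peak sections [Ti] are projected to the low energy space as in [Be].
- The concentration estimate (2.1) is essentially the "optimal fundamental estimate" of [LiSW].

What seems to be new is the use of the mean value argument at finite $k$, at all centres at once, with an $L^2$ bound for the remainder (Lemma 1.3 and Proposition 1.5).

In §1 we prove the local estimates, in §2 we deduce the theorem, and in §3 we record two by-products. Besides basic real analysis and Hilbert space theory we quote two classical facts, both also used in [TCM]: the Andreotti–Vesentini density lemma and Nakano's inequality.

## §1 Estimates for forms of low energy

Let $(M,\omega)$ be a complete hermitian manifold of dimension $n$, with volume form $\omega_n=\omega^n/n!$, and let $(E,h)$ be a hermitian holomorphic line bundle on $M$. Let $p:\widetilde M\to M$ be a Galois covering with group $\Gamma$. A tilde denotes pull-back by $p$, and $\mathcal D$ denotes smooth functions or forms with compact support.

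The group acts unitarily on $\mathcal H^q=L^2_{n,q}(\widetilde M,\widetilde E^k)$. We take $\bar\partial$ with its maximal domain, write $\bar\partial^*$ for its adjoint, and put
$$Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2,\qquad H^{n,0}_{(2)}(\widetilde M,\widetilde E^k)=\mathcal H^0\cap\ker\bar\partial .$$
The metric $\widetilde\omega$ is complete, since geodesics lift. Hence the *density lemma* applies ([AV], [MM, §3.3]): the space $\mathcal D^{n,q}(\widetilde M,\widetilde E^k)$ is dense in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*\subset\mathcal H^q$ for the norm $(\|u\|^2+Q(u))^{1/2}$. If $\chi$ is a smooth real function on $M$ with $\chi$ and $d\chi$ bounded, the Leibniz rule gives
$$Q(\widetilde\chi u)\le C_\chi\big(Q(u)+\|u\|^2\big),\qquad u\in\mathcal D^{n,q}(\widetilde M,\widetilde E^k),\tag{1.1}$$
with $C_\chi$ independent of $k$.

Let $U\subset\widetilde M$ be a Borel set meeting each orbit once. Let $(e_i)$ be an orthonormal basis of the forms in $\mathcal H^q$ which vanish outside $U$. Then $(\gamma e_i)_{\gamma,i}$ is an orthonormal basis of $\mathcal H^q$. A *$\Gamma$-module* is a closed invariant subspace $L\subset\mathcal H^q$. If $P$ is the orthogonal projection onto $L$, the von Neumann dimension [At] is
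$$\dim_\Gamma L=\sum_i\|Pe_i\|^2\in[0,\infty].$$
By Parseval's identity this equals $\sum_l\int_U|f_l|^2$ for any orthonormal basis $(f_l)$ of $L$. It is clearly additive on orthogonal sums.

**Lemma 1.1.** *Let $(g_\xi)$ be a measurable family in $\mathcal H^q$, indexed by a $\sigma$-finite measure space, and put*
$$S(u)=\sum_{\gamma\in\Gamma}\int|(u,\gamma g_\xi)|^2\,d\xi .$$
*Let $L$ be a $\Gamma$-module with projection $P$, and let $c>0$. If $S(u)\ge c\|u\|^2$ for all $u\in L$, then $\int\|Pg_\xi\|^2d\xi\ge c\dim_\Gamma L$. The same holds with both inequalities reversed.*

*Proof.* Since $P$ commutes with $\Gamma$,
$$\sum_iS(Pe_i)=\int\sum_{\gamma,i}|(\gamma^{-1}e_i,Pg_\xi)|^2\,d\xi=\int\|Pg_\xi\|^2\,d\xi .$$
Apply the hypothesis to each $u=Pe_i$. ∎

Let $L^0\subset\mathcal H^0$ be the spectral subspace of $\bar\partial^*\bar\partial$ for the interval $[0,\sqrt k\,]$, and let $L^1\subset\mathcal H^1$ be the closure of $\bar\partial L^0$. Both are $\Gamma$-modules. We denote their projections by $P_0$ and $P_1$.

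**Lemma 1.2.** *We have $Q(u)\le\sqrt k\,\|u\|^2$ for $u\in L^q$, $q=0,1$, and*
$$\dim_\Gamma L^0=\dim_\Gamma H^{n,0}_{(2)}(\widetilde M,\widetilde E^k)+\dim_\Gamma L^1.\tag{1.2}$$

*Proof.* The inequality is clear for $q=0$. If $u=\bar\partial s$ with $s\in L^0$, then $\bar\partial u=0$ and
$$\|\bar\partial^*u\|^2\le\sqrt k\,(\bar\partial^*\bar\partial s,s)=\sqrt k\,\|u\|^2.$$
This extends to $L^1$ because $\bar\partial$ and $\bar\partial^*$ are closed.

Let $L$ be the orthogonal complement of $H^{n,0}_{(2)}(\widetilde M,\widetilde E^k)$ in $L^0$. The map $\bar\partial:L\to L^1$ is bounded, equivariant and injective, with dense range. Its polar decomposition gives an equivariant unitary map $W:L^1\to L$. The family $(WP_1e_i)_i$ satisfies $S(u)=\|W^{-1}u\|^2=\|u\|^2$ on $L$. So Lemma 1.1 gives $\dim_\Gamma L=\sum_i\|WP_1e_i\|^2=\dim_\Gamma L^1$. ∎

We now look for families such that $S(u)$ is close to $\|u\|^2$ on $L^q$. They come from the next lemma, in which norms are taken for the Lebesgue measure $d\lambda$ on $\mathbb C^n$.

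**Lemma 1.3.** *Let $b(z)=\sum\beta_l|z_l|^2$ with arbitrary real $\beta_l$, and let $R>0$. Put $m=\int_{|z|<R}e^{-b}d\lambda$, and let $\mu$ be the probability measure $m^{-1}e^{-b}d\lambda$ on $\{|z|<R\}$. Let $a:\mathbb C^n\to\mathbb C^n$ be such that $z\mapsto(a_l(z)-\frac12\beta_lz_l)_l$ is $\delta$-Lipschitz. Set*
$$Df=\Big(\frac{\partial f}{\partial\bar z_l}+ka_lf\Big)_{1\le l\le n},\qquad Tf(x)=\int F_x\,d\mu,$$
*where*
$$F_x(z)=\exp\Big(\tfrac12b(z)+2\imath\sqrt k\,\operatorname{Im}\sum_la_l(x)\bar z_l\Big)\,f\big(x+z/\sqrt k\big).$$
*There is a constant $C$, depending only on $n$, $b$ and $R$, such that $T$ has norm at most $C$ on $L^2(\mathbb C^n)$ and*
$$\|f-Tf\|\le C\big(k^{-1/2}\|Df\|+\delta\|f\|\big),\qquad f\in\mathcal D(\mathbb C^n).\tag{1.3}$$
*Moreover $Tf(x)=\int f\,\overline{t_x}\,d\lambda$, with a kernel satisfying*
$$\int|t_x(y)|^2\,d\lambda(y)=\int|t_x(y)|^2\,d\lambda(x)=k^n/m.\tag{1.4}$$

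*Proof.* The bound for $T$ follows from Minkowski's integral inequality. The substitution $y=x+z/\sqrt k$ shows that $|t_x(y)|^2$ equals $k^{2n}m^{-2}e^{-b(z)}$ for $|z|<R$ and vanishes otherwise. This gives (1.4).

With the same $y$, the derivative $\partial F_x/\partial\bar z_l$ is the exponential factor in $F_x$ multiplied by
$$k^{-1/2}(Df)_l(y)-\sqrt k\,\Big(a_l(y)-a_l(x)-\tfrac12\beta_l(y_l-x_l)\Big)f(y).$$
Hence, for $|z|\le R$,
$$|\bar\partial F_x(z)|\le C\,\Phi\big(x+z/\sqrt k\big),\qquad \Phi:=k^{-1/2}|Df|+\delta|f| .$$
The Cauchy–Pompeiu formula for $\zeta\mapsto F_x(\zeta z)$ on the unit disc reads
$$F_x(0)=\frac1{2\pi}\int_0^{2\pi}F_x(e^{\imath t}z)\,dt-\frac1\pi\int_{|\zeta|<1}\sum_l\bar z_l\,\frac{\partial F_x}{\partial\bar z_l}(\zeta z)\,\frac{d\lambda(\zeta)}{\zeta}.$$
Integrate it against $d\mu(z)$. Since $F_x(0)=f(x)$ and $\mu$ is invariant under $z\mapsto e^{\imath t}z$, we get
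$$|f(x)-Tf(x)|\le C\int\!\!\int_{|\zeta|<1}\Phi\big(x+\zeta z/\sqrt k\big)\,\frac{d\lambda(\zeta)}{|\zeta|}\,d\mu(z).$$
The double integral is a superposition of translates of $\Phi$ with total mass $2\pi$. Its $L^2$ norm in $x$ is therefore at most $2\pi\|\Phi\|$. ∎

We transfer this lemma to $M$. Let $M(q)$ be the set where $\imath\mathbf c(E,h)$ is non-degenerate with exactly $q$ negative eigenvalues. Put
$$\nu_q=\frac{(-1)^q}{n!}\Big(\frac{\imath}{2\pi}\mathbf c(E,h)\Big)^n\ \text{ on }M(q),\qquad \nu_q=0\ \text{ elsewhere}.$$
The forms $\nu_q$ are non-negative. They are continuous, because the curvature degenerates on the boundary of $M(q)$.

*For the rest of this section we fix $x_0\in M$ and $\varepsilon\in(0,1)$.* Choose holomorphic coordinates centred at $x_0$ and a holomorphic frame $e_E$ of $E$, with $|e_E|^2=e^{-\varphi}$, such that
$$G_{jl}:=\langle d\bar z_j,d\bar z_l\rangle=\delta_{jl}+O(|z|),\qquad \varphi=b_0+O(|z|^3),\qquad b_0(z)=\sum_l\alpha_l|z_l|^2 .$$
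This is achieved by a linear change of coordinates and by multiplying a frame by the exponential of a holomorphic polynomial of degree two.

For $1\le j\le n$, let $b_j$ be obtained from $b_0$ by changing $\alpha_j$ into $-\alpha_j$. For $0\le j\le n$, put $m_j=\int_{|z|<R}e^{-b_j}d\lambda$. With $t^+=\max(t,0)$, we have at $x_0$
$$\nu_0=\pi^{-n}\prod_l\alpha_l^+\,d\lambda,\qquad \nu_1=\sum_{j=1}^n\pi^{-n}(-\alpha_j)^+\prod_{l\ne j}\alpha_l^+\,d\lambda .$$
The integral $\int_{\mathbb C}e^{-\beta|z|^2}d\lambda$ equals $\pi/\beta$ for $\beta>0$ and is infinite for $\beta\le0$. So the $j$-th coefficient in the last sum is $\lim_{R\to\infty}1/m_j$. *We fix $R$ so large that*
$$\sum_{j=1}^n\frac{d\lambda}{m_j}<\nu_1+\varepsilon\,\omega_n\quad\text{at }x_0.\tag{1.5}$$

Next let $V=\{|z|<r\}$, where $r<1$ is small and independent of $k$. From now on $C$ denotes constants which may depend on the choices made before $r$, but not on $r$ or $k$.

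Multiply $\varphi-b_0$ by $\rho(z/r)$, where $\rho$ is a fixed cut-off function equal to $1$ on the unit ball. This leaves $\varphi$ unchanged on $V$. We may therefore assume that $\varphi$ is defined on all of $\mathbb C^n$ and that
$$\text{all second derivatives of }\varphi-b_0\text{ are bounded by }Cr.\tag{1.6}$$
We identify $V$ with one sheet of $p^{-1}V$, and extend forms on $V$ by zero to $\widetilde M$.

On $V$ we use the frame $\theta=c_ne^{k\varphi/2}\,dz_1\wedge\dots\wedge dz_n\otimes e_E^k$, where the dimensional constant $c_n$ is such that $|\theta|^2\omega_n=d\lambda$. We write
$$v=v_0\,\theta\quad(q=0),\qquad v=\sum_{j=1}^nv_j\,d\bar z_j\wedge\theta\quad(q=1).$$
Thus the coefficients of an $(n,q)$-form are indexed by $J_0=\{0\}$ or $J_1=\{1,\dots,n\}$, and
$$\Big|\sum_{j\in J_q}\|v_j\|^2-\|v\|^2\Big|\le Cr\|v\|^2.\tag{1.7}$$
Denoting derivatives of $\varphi$ by subscripts, we introduce the operators
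$$Z_l=\frac{\partial}{\partial\bar z_l}+\frac k2\varphi_{\bar l},\qquad Z_l^*=-\frac{\partial}{\partial z_l}+\frac k2\varphi_l ,$$
so that $\bar\partial(f\theta)=\sum_lZ_lf\,d\bar z_l\wedge\theta$. Let $D_0=(Z_1,\dots,Z_n)$. For $j\ge1$, let $D_j$ be the same list with $Z_j$ replaced by $-Z_j^*$.

**Lemma 1.4.** *If $r$ is small and $k\ge1/r$, then for $q=0,1$ and $v\in\mathcal D^{n,q}(V,E^k)$,*
$$A(v):=\sum_{j\in J_q}\|D_jv_j\|^2\le C\big(Q(v)+rk\|v\|^2\big).$$

*Proof.* For $q=0$ we have $A(v)\le C\|\bar\partial v\|^2$. For $q=1$ we integrate by parts as in [Hö]. Since $[Z_l,Z_j^*]=k\varphi_{j\bar l}$,
$$(Z_j^*f,Z_l^*g)=(Z_lf,Z_jg)+k(\varphi_{j\bar l}f,g),\qquad f,g\in\mathcal D(V).\tag{1.8}$$
Expanding the squares below and using (1.8) for the mixed terms, we find
$$A(v)=\sum_{l<j}\|Z_lv_j-Z_jv_l\|^2+\Big\|\sum_jZ_j^*v_j\Big\|^2-k\sum_{l\ne j}(\varphi_{j\bar l}v_j,v_l).$$
The first term is at most $C\|\bar\partial v\|^2$. By (1.6), the last has modulus at most $Crk\|v\|^2$. For the middle term, the formula $\bar\partial^*v=\sum_{j,l}Z_l^*(G_{jl}v_j)\,\theta$ gives
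$$\Big\|\sum_jZ_j^*v_j\Big\|\le\|\bar\partial^*v\|+Cr\sum_{j,l}\|Z_l^*v_j\|+C\|v\| .$$
By (1.8) with equal indices, $\|Z_l^*v_j\|^2\le A(v)+Ck\|v\|^2$ for all $j,l$. Altogether
$$A(v)\le C\big(Q(v)+r^2A(v)+(rk+1)\|v\|^2\big).$$
For small $r$ the term $Cr^2A(v)$ is absorbed by the left side. ∎

By (1.6), Lemma 1.3 applies to the pair $(D_0,b_0)$ with $a_l=\frac12\varphi_{\bar l}$ and $\delta=Cr$. It also applies to $(D_j,b_j)$ for $j\ge1$, again with $\delta=Cr$, if we take $w_j=\bar z_j$ as the $j$-th coordinate. Indeed, this change preserves distances and $d\lambda$, and
$$-Z_j^*=\frac{\partial}{\partial\bar w_j}+k\Big(-\frac12\alpha_jw_j-\frac12\frac{\partial(\varphi-b_0)}{\partial z_j}\Big).$$
We obtain operators $T_0,\dots,T_n$, with kernels $t_{x,j}$.

For $\xi=(x,j)\in\mathbb C^n\times J_q$, let $g_\xi$ be the $(n,q)$-form on $V$ defined by
$$(v,g_\xi)=T_jv_j(x)\quad\text{for all }v\in L^2_{n,q}(V,E^k).$$
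Since $G_{jl}=\delta_{jl}+O(r)$, we have on $V$
$$|g_\xi|^2\,\omega_n\le(1+Cr)\,|t_{x,j}|^2\,d\lambda.\tag{1.9}$$
Let $d\xi$ be the product of the Lebesgue and counting measures. For a real function $\chi\in\mathcal D(V)$, let $S_\chi$ be the quadratic form of Lemma 1.1 for the family $(\chi g_\xi)$.

*The next three propositions hold for all sufficiently small $r$ and for every real $\chi\in\mathcal D(V)$.*

**Proposition 1.5 (Approximate Parseval identity).** *There is a constant $C'$, independent of $k$, such that for $k\ge1/r$, $q=0,1$ and $u\in L^q$,*
$$\big|S_\chi(u)-\|\widetilde\chi u\|^2\big|\le\varepsilon\|\widetilde\chi u\|^2+C'k^{-1/2}\|u\|^2 .$$

*Proof.* For $v\in\mathcal D^{n,q}(V,E^k)$, put $N^2=\sum_j\|v_j\|^2$ and $d^2=\sum_j\|v_j-T_jv_j\|^2$. By (1.3) and Lemma 1.4,
$$d^2\le C\big(k^{-1}Q(v)+r\|v\|^2\big).$$
By the triangle inequality, $\sum_j\|T_jv_j\|^2$ differs from $N^2$ by at most $2Nd+d^2\le\sqrt r\,N^2+2d^2/\sqrt r$. Together with (1.7), this gives
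$$\Big|\int|(v,g_\xi)|^2d\xi-\|v\|^2\Big|\le C\sqrt r\,\|v\|^2+\frac{C}{k\sqrt r}\,Q(v).$$
Take $r$ so small that $C\sqrt r\le\varepsilon$. For $u\in\mathcal D^{n,q}(\widetilde M,\widetilde E^k)$, apply this inequality to $v=\chi\cdot\gamma^{-1}u$ and sum over $\gamma$. The sheets $\gamma V$ are disjoint, so by (1.1)
$$\big|S_\chi(u)-\|\widetilde\chi u\|^2\big|\le\varepsilon\|\widetilde\chi u\|^2+\frac{CC_\chi}{k\sqrt r}\big(Q(u)+\|u\|^2\big).$$
The form $S_\chi$ is continuous on $\mathcal H^q$, because the $T_j$ are bounded. By the density lemma the inequality extends to $L^q$, where $Q(u)\le\sqrt k\,\|u\|^2$. ∎

**Proposition 1.6 (Estimate from below).** *For $q=0$,*
$$\liminf_{k\to\infty}k^{-n}\int\|P_0(\chi g_\xi)\|^2d\xi\ge\int_V\chi^2(\nu_0-\varepsilon\,\omega_n).$$

*Proof.* If $x_0\notin M(0)$, then $\nu_0<\varepsilon\,\omega_n$ on $V$ for small $r$, and there is nothing to prove. So assume that all $\alpha_l>0$. Fix $x$ with $\chi(x)\ne0$, and put
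$$f(y)=\exp\Big(k\sum_l\varphi_l(x)(y_l-x_l)+\frac k2\varphi(x)-\frac k2\varphi(y)\Big),\qquad s=\chi f\theta,\qquad g=\chi g_{(x,0)}.$$
Then $Z_lf=0$ for all $l$, so $\bar\partial s=f\,\bar\partial\chi\wedge\theta$. By Taylor's formula and (1.6),
$$f\big(x+z/\sqrt k\big)=\exp\Big(-\tfrac12b_0(z)+\imath\sqrt k\,\operatorname{Im}\sum_l\varphi_l(x)z_l+\eta(z)\Big),$$
where $\eta$ is real and $|\eta(z)|\le Cr|z|^2$, uniformly in $x$ and $k$. The first two terms of the exponent cancel the exponential factor in the definition of $T_0$. Therefore
$$(s,g)=T_0(\chi^2f)(x)=\int\chi^2\big(x+z/\sqrt k\big)\,e^{\eta(z)}\,d\mu(z)\ge\chi(x)^2e^{-CrR^2}-o(1).$$
If $2Cr<\min\alpha_l$, the same expansion and dominated convergence give
$$k^n\|s\|^2\le\chi(x)^2\prod_l\frac{\pi}{\alpha_l-2Cr}+o(1),\qquad \|\bar\partial s\|^2=O(k^{-n}).$$

By the spectral theorem, $\|s-P_0s\|\le k^{-1/4}\|\bar\partial s\|$. By (1.4) and (1.9), $\|g\|^2=O(k^n)$. Hence
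$$\|s\|\,\|P_0g\|\ge|(P_0s,g)|\ge(s,g)-k^{-1/4}\|\bar\partial s\|\,\|g\|=(s,g)-O(k^{-1/4}).\tag{1.10}$$
It follows that
$$\liminf_{k\to\infty}k^{-n}\|P_0g\|^2\ge\chi(x)^2\,e^{-2CrR^2}\prod_l\frac{\alpha_l-2Cr}{\pi}.$$
As $r\to0$, the factor multiplying $\chi(x)^2$ tends to the density of $\nu_0$ at $x_0$. For small $r$ it therefore exceeds the density of $\nu_0-\varepsilon\,\omega_n$ at every point of $V$. Integrate in $x$ and apply Fatou's lemma. ∎

**Proposition 1.7 (Estimate from above).** *For $q=1$ and every $k$,*
$$k^{-n}\int\|P_1(\chi g_\xi)\|^2d\xi\le\int_V\chi^2(\nu_1+\varepsilon\,\omega_n).$$

*Proof.* Drop $P_1$, and use (1.9), Fubini's theorem and (1.4). The left side is then at most
$$(1+Cr)\sum_{j=1}^n\frac1{m_j}\int_V\chi^2\,d\lambda .$$
For small $r$ the claim follows from (1.5) and the continuity of $\nu_1$. ∎

## §2 Line bundles which are positive at infinity

Let $\Lambda$ be the adjoint of exterior multiplication by the metric form. We say that $\omega$ has *bounded torsion* if the operator $\tau=[\Lambda,\partial\omega]$ has bounded pointwise norm. For an open set $\Omega\subset M$, put $\Omega(\le1,h)=\Omega\cap\big(M(0)\cup M(1)\big)$.

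**Theorem 2.1 (Todor–Chiose–Marinescu).** *Let $(M,\omega)$ be a complete hermitian manifold of dimension $n$ with bounded torsion. Let $(E,h)$ be a hermitian holomorphic line bundle such that $\imath\mathbf c(E,h)\ge C_0\,\omega$ on $M\smallsetminus K$, for some $K\Subset M$ and $C_0>0$. Then for every Galois covering $\widetilde M\to M$ with group $\Gamma$, and every open set $\Omega$ with $K\Subset\Omega\Subset M$,*
$$\dim_\Gamma H^{n,0}_{(2)}(\widetilde M,\widetilde E^k)\ge\frac{k^n}{n!}\int_{\Omega(\le1,h)}\Big(\frac{\imath}{2\pi}\mathbf c(E,h)\Big)^n+o(k^n),\qquad k\to\infty .$$

The left side may be infinite. The $L^2$ norm of an $(n,0)$-form does not involve the metric of the base, so the $L^2$ condition may be taken with respect to $\widetilde h$ and any hermitian metric on $\widetilde M$.

*Proof.* Fix an open set $\Omega'$ with $\Omega\Subset\Omega'\Subset M$, and let $\varepsilon\in(0,1)$. Cover $\overline\Omega$ by finitely many balls $V_1,\dots,V_N\subset\Omega'$ for which Propositions 1.5–1.7 hold. Choose smooth real functions $\chi_0,\dots,\chi_N$ on $M$, independent of $k$, such that
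$$\chi_0^2+\dots+\chi_N^2=1,\qquad \chi_0=0\ \text{near }\overline\Omega,\qquad \chi_i\in\mathcal D(V_i)\ \text{ for }i\ge1 .$$
To get them, divide a partition of unity subordinate to $M\smallsetminus\overline\Omega,V_1,\dots,V_N$ by the square root of the sum of its squares. Put $S=S_{\chi_1}+\dots+S_{\chi_N}$. This is the form of Lemma 1.1 for the disjoint union of the $N$ families.

For $u\in L^0$, Proposition 1.5 gives
$$S(u)\le\big(1+\varepsilon+O(k^{-1/2})\big)\|u\|^2 .$$
Since $\sum_{i\ge1}\chi_i^2=1$ on $\Omega$, Lemma 1.1 and Proposition 1.6 yield
$$(1+\varepsilon)\liminf_{k\to\infty}k^{-n}\dim_\Gamma L^0\ge\int_\Omega\nu_0-\varepsilon\operatorname{vol}(\Omega').$$

For $L^1$ we must also control $\widetilde\chi_0u$. Nakano's inequality on a hermitian manifold ([De2], [MM, §1.4]) states that every $v\in\mathcal D^{n,1}(\widetilde M,\widetilde E^k)$ satisfies
$$3Q(v)\ge2\big([\imath\mathbf c(\widetilde E^k),\Lambda]v,v\big)-\|\tau v\|^2-\|\bar\tau v\|^2-\|\tau^*v\|^2-\|\bar\tau^*v\|^2 .$$
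On $(n,1)$-forms, the eigenvalues of $[\imath\mathbf c(\widetilde E^k),\Lambda]$ are $k$ times those of $\imath\mathbf c(\widetilde E)$ with respect to $\widetilde\omega$. So if $v$ is supported outside $p^{-1}K$, then
$$3Q(v)\ge(2C_0k-C_1)\|v\|^2,$$
where $C_1$ depends only on the bound for the torsion. Take $v=\widetilde\chi_0u$, and note that $d\chi_0$ has compact support. By (1.1) and the density lemma, $\|\widetilde\chi_0u\|^2\le O(k^{-1})\big(Q(u)+\|u\|^2\big)$ on the domain of $Q$, for large $k$. Hence, by Lemma 1.2,
$$\|\widetilde\chi_0u\|^2\le O(k^{-1/2})\,\|u\|^2,\qquad u\in L^1.\tag{2.1}$$

For $u\in L^1$, Proposition 1.5 and (2.1) give
$$S(u)\ge\big(1-\varepsilon-O(k^{-1/2})\big)\|u\|^2 .$$
Since $\nu_1$ vanishes outside $K\subset\Omega$, Lemma 1.1 and Proposition 1.7 yield
$$(1-\varepsilon)\limsup_{k\to\infty}k^{-n}\dim_\Gamma L^1\le\int_\Omega\nu_1+\varepsilon\operatorname{vol}(\Omega').$$
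In particular $\dim_\Gamma L^1$ is finite for large $k$, so it can be subtracted in (1.2).

The spaces $L^0$, $L^1$ and the set $\Omega'$ do not depend on $\varepsilon$. Letting $\varepsilon\to0$ in the two bounds, we obtain
$$\liminf_{k\to\infty}k^{-n}\dim_\Gamma H^{n,0}_{(2)}(\widetilde M,\widetilde E^k)\ge\int_\Omega(\nu_0-\nu_1)=\frac1{n!}\int_{\Omega(\le1,h)}\Big(\frac{\imath}{2\pi}\mathbf c(E,h)\Big)^n. \qquad ∎$$

## §3 Concluding remarks

**Remark 3.1.** No boundary value problem was used, so the smoothness of $\partial\Omega$ assumed in [TCM] plays no role. For compact $M$ and trivial $\Gamma$, take $K=\Omega=M$. The argument then proves Demailly's lower bound for $\dim H^0(M,E^k\otimes K_M)$, which was not among its inputs.

**Remark 3.2.** The term $o(k^n)$ in Theorem 2.1 can be chosen independently of the covering. The balls, the cut-off functions and the constants in Proposition 1.5, Proposition 1.7 and (2.1) are determined on $M$. The lower bound for $\|P_0g\|$ given by (1.10), to which Fatou's lemma can be applied directly, involves only integrals over $V$.
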